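# Random sets of isomorphism at the Marchenko–Pastur threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vershynin showed that a norm-one operator $T$ on a Hilbert space has a random set of $\varepsilon$-isomorphism containing each index $i$ with probability at least $c\varepsilon^2\|Te_i\|^2$. We study how large this probability can be. Put $\theta(\varepsilon)=(\sqrt{1+\varepsilon}-1)^2$. We prove that $c\varepsilon^2$ can always be replaced by $\frac2e\theta(\varepsilon)$, and cannot be replaced by anything larger than $\theta(\varepsilon)$. For every operator and every index, the sharp value $\theta(\varepsilon)$ is reached up to a factor $1-\delta$ at all $\varepsilon$ outside a set of logarithmic measure $C(\delta)$. In this case the random set is obtained from a set of independently chosen indices, by deleting the index in question with probability at most $\delta$. All estimates are dimension-free.

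## 1. Introduction

### 1.1. Comparing an arbitrary structure with a random one

Many selection theorems say that an arbitrary object has a part which behaves like a random object. The random object then suggests how large that part should be. For almost orthonormal systems, the benchmark is the Marchenko–Pastur law. The Gram matrix of $td$ random unit vectors in $\mathbb R^d$ has spectrum close to $[(1-\sqrt t)^2,(1+\sqrt t)^2]$. This interval lies in $[1-\varepsilon,1+\varepsilon]$ exactly when $t$ is at most
$$\theta(\varepsilon):=(\sqrt{1+\varepsilon}-1)^2=\big(\tfrac14-O(\varepsilon)\big)\varepsilon^2 .$$
We ask whether the columns of an arbitrary operator can be selected at this rate, each with its own prescribed probability.

### 1.2. The size of the isomorphism structure

Let $T$ be a bounded operator on a real or complex Hilbert space with a finite or countable orthonormal basis $(e_i)$. Zero columns play no role below, so we discard them and write
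$$w_i=\|Te_i\|^2,\qquad u_i=Te_i/\|Te_i\| .$$

**Definition 1.1** ([14]). For $0<\varepsilon<1$, the family $\Sigma(T,\varepsilon)$ of *sets of $\varepsilon$-isomorphism* consists of the sets $\sigma$ such that
$$(1-\varepsilon)\sum_{i\in\sigma}|a_i|^2\le\Big\|\sum_{i\in\sigma}a_iu_i\Big\|^2\le(1+\varepsilon)\sum_{i\in\sigma}|a_i|^2$$
for all finitely supported scalar sequences $(a_i)$.

The main theorem of [14] gives, for $\|T\|=1$, a probability measure on $\Sigma(T,\varepsilon)$ whose marginals are at least $c\varepsilon^2w_i$, with an unspecified constant $c$. Our first result comes within a factor $2/e\approx0.736$ of the benchmark, with no further hypothesis.

**Theorem 1.2.** *Let $\|T\|\le1$ and $0<\varepsilon<1$. There is a probability measure $\nu$ on $\Sigma(T,\varepsilon)$ such that*
$$\nu\{\sigma: i\in\sigma\}\ \ge\ \frac2e\,\theta(\varepsilon)\,\|Te_i\|^2\quad\text{for all } i .$$

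Thus $c=1/8$ works for all $\varepsilon$, and $c=1/(2e)-o(1)$ works as $\varepsilon\to0$.

Our second result removes the factor $2/e$ unless $u_i$ has many inner products of order $\varepsilon$. To measure these, put
$$\rho_i(\varepsilon)=\varepsilon^2\sum_j w_j\min\Big(1,\frac{|\langle u_i,u_j\rangle|}{\varepsilon}\Big)^4 .$$

**Theorem 1.3.** *For every $0<\delta<1$ there is $\eta=\eta(\delta)>0$ with the following property. Let $\|T\|\le1$ and $0<\varepsilon<1$. Let the random set $\xi$ contain each $i$ independently with probability $\theta(\varepsilon)\|Te_i\|^2$. Then $\xi$ can be coupled with a random set $\sigma\in\Sigma(T,\varepsilon)$ so that $\sigma\subset\xi$ and*
$$\mathbb P(i\in\sigma)\ \ge\ (1-\delta)\,\theta(\varepsilon)\,\|Te_i\|^2\quad\text{whenever }\rho_i(\varepsilon)\le\eta .$$

The condition on $\rho_i$ holds *for every operator at most scales*. Indeed, $\|T\|\le1$ means that
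$$\sum_jw_j|\langle z,u_j\rangle|^2\le\|z\|^2\quad\text{for all }z. \tag{1}$$
Since $\int_0^1\varepsilon\min(1,r/\varepsilon)^4\,d\varepsilon\le r^2$, it follows that
$$\int_0^1\rho_i(\varepsilon)\,\frac{d\varepsilon}{\varepsilon}\le1 . \tag{2}$$
So the values of $\varepsilon$ with $\rho_i(\varepsilon)>\eta$ have measure at most $1/\eta$ for the *logarithmic measure* $d\varepsilon/\varepsilon$, whose total mass is infinite.

At a given scale, (1) yields
$$\rho_i(\varepsilon)\le\varepsilon^2w_i+\varepsilon^{-2}\sup_{j\ne i}|\langle u_i,u_j\rangle|^2. \tag{3}$$
The incoherence that suffices in Theorem 1.3 is therefore independent of the dimension. Results on independent sampling without deletion require inner products that tend to zero as the dimension grows; see [13].

The rate $\theta(\varepsilon)$ in Theorem 1.3 is the best possible, even if one drops the requirement $\sigma\subset\xi$.

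**Proposition 1.4.** *Let $\delta,\eta,\varepsilon_0\in(0,1)$. There is a norm-one operator $T$ on a finite-dimensional space such that, for all $\varepsilon\in[\varepsilon_0,1)$, we have $\max_i\rho_i(\varepsilon)\le\eta$ and*
$$|\sigma|\le(1+\delta)\,\theta(\varepsilon)\sum_i\|Te_i\|^2\quad\text{for all }\sigma\in\Sigma(T,\varepsilon).$$

### 1.3. Consequences for restricted invertibility

Averaging with respect to a measure on the indices gives a two-sided weighted form of the Bourgain–Tzafriri principle [3].

**Corollary 1.5.** *Let $\|T\|\le1$, and let $\mu$ be a measure on the indices with $0<m:=\sum_i\mu_i\|Te_i\|^2<\infty$.*

*(a) For every $\varepsilon\in(0,1)$ there is $\sigma\in\Sigma(T,\varepsilon)$ with $\mu(\sigma)\ge\frac2e\theta(\varepsilon)m$.*

*(b) Let $0<\delta<1$. For every $\varepsilon\in(0,1)$ outside a set of logarithmic measure at most $C(\delta)$, there is $\sigma\in\Sigma(T,\varepsilon)$ with $\mu(\sigma)\ge(1-\delta)\theta(\varepsilon)m$.*

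*Proof.* Part (a) follows by computing $\mathbb E\mu(\sigma)$ in Theorem 1.2. For (b), let $\eta=\eta(\delta/2)$ and $\bar\rho=m^{-1}\sum_i\mu_iw_i\rho_i$. By (2), we have $\bar\rho(\varepsilon)\le\delta\eta/2$ outside a set of logarithmic measure at most $2/(\delta\eta)$. For such $\varepsilon$, the indices with $\rho_i(\varepsilon)>\eta$ contribute at most $\delta m/2$ to $m$. Theorem 1.3 then gives $\mathbb E\mu(\sigma)\ge(1-\delta/2)^2\theta(\varepsilon)m$. □

By Proposition 1.4, part (b) is sharp already for the counting measure. For that measure the closest earlier result is due to Youssef [15, Theorem 1.1]. In our normalization it gives
$$|\sigma|\ge\frac{\theta(\varepsilon)}{(1+\sqrt{1+\varepsilon})^2}\,\|T\|_{\rm HS}^2,$$
which is less than a quarter of the sharp value. The Marchenko–Pastur edges were known to be attainable when only one end of the spectrum is controlled; see Spielman and Srivastava [12] for the lower end, and Marcus, Spielman and Srivastava [9] for the upper end.

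The two-sided results that followed the solution of the Kadison–Singer problem [4, 10] have the correct order $\varepsilon^2$. They also produce partitions, which we do not. For a single principal submatrix of norm at most $\varepsilon$ in a zero-diagonal Hermitian contraction, Ravichandran and Srivastava [10] obtain density $\varepsilon^2/12$, and their proof gives $(\frac18-o(1))\varepsilon^2$. Our method improves this for small $\varepsilon$, and does so at every index.

**Proposition 1.6.** *Let $S$ be a self-adjoint contraction on $\ell_2$ with zero diagonal, and let $0<\varepsilon<1$. There is a random set $\sigma$ such that the compression of $S$ to $\ell_2^\sigma$ has norm at most $\varepsilon$, and*
$$\mathbb P(i\in\sigma)\ge\frac{e^{-\varepsilon^2}}{1+\varepsilon}\cdot\frac2e\,\theta(\varepsilon)=\Big(\frac1{2e}-O(\varepsilon)\Big)\varepsilon^2\quad\text{for all }i.$$

## 2. Proof of Theorem 1.2

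We grow $\sigma$ by a random process in continuous time, while two barriers move apart. The main observation is that the product of the two "distances to the barriers" of each column is a submartingale.

In this section and the next we use only (1), and we may assume that there are finitely many vectors, lying in a finite-dimensional space. To see this, apply the finite result to $u_1,\dots,u_n$, noting that truncation can only decrease $\rho_i$. Then take a weak limit point of the laws of $\sigma$, or of $(\sigma,\xi)$, in the product topology. The conditions $\sigma\in\Sigma(T,\varepsilon)$ and $\sigma\subset\xi$ are closed, and probabilities of cylinder sets pass to the limit.

For a list of indices $\sigma$, let $U_\sigma$ be the matrix with columns $u_j$, $j\in\sigma$. Let $\tau\in\{+1,-1\}$, and let $B$ be a positive definite operator. We call $B$ a *$\tau$-barrier* for $\sigma$ if
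$$\tau(I-U_\sigma^*B^{-1}U_\sigma)\quad\text{is positive definite.}$$
The condition is void for the empty list. If $B$ is a $\tau$-barrier, so is every positive definite $\tilde B$ with $\tau(\tilde B-B)\ge0$. Consequently, if $\sigma$ has a $(+1)$-barrier $B_+\le(1+\varepsilon)I$ and a $(-1)$-barrier $B_-\ge(1-\varepsilon)I$, then $\sigma\in\Sigma(T,\varepsilon)$. A list with a $(-1)$-barrier has linearly independent columns, so it has no repetitions.

**Lemma 2.1.** *Let $B$ be a $\tau$-barrier for $\sigma$. Then $W=(B-U_\sigma U_\sigma^*)^{-1}$ exists, and*
$$x_j:=\tau(1-u_j^*Wu_j)\le\tau(1-u_j^*B^{-1}u_j).$$
*If $x_j>0$, then $B$ remains a $\tau$-barrier when $j$ is appended to $\sigma$, and $W$ changes to $W+\tau\,Wu_ju_j^*W/x_j$.*

*Proof.* Write $U=U_\sigma$. The identity
$$W=B^{-1}+B^{-1}U(I-U^*B^{-1}U)^{-1}U^*B^{-1}$$
gives the first assertion. It also shows that $x_j$ is the Schur complement of $\tau(I-U^*B^{-1}U)$ in the corresponding matrix for the longer list. The update of $W$ is the Sherman–Morrison formula. □

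*Proof of Theorem 1.2.* **The process.** Time is denoted by $r$ and runs from $r_0=\varepsilon/\sqrt e$ to $\varepsilon$. Put
$$\kappa=\frac1{1+\varepsilon},\qquad h(r)=\varepsilon\Big(\frac r\varepsilon\Big)^{\kappa},\qquad b(r)=1+r,\qquad a(r)=\frac{1-\varepsilon}{1-\varepsilon+h(r)} .$$
Then $b$ increases to $1+\varepsilon$ and $a$ decreases to $1-\varepsilon$. We use the barriers $b(r)I$ and $a(r)I$. Let $W_+$ and $W_-$ be the corresponding inverses, and set
$$x_j=1-u_j^*W_+u_j,\qquad y_j=u_j^*W_-u_j-1,\qquad F_j=(x_j)_+(y_j)_+ .$$
By Lemma 2.1,
$$x_j\le\bar x:=\frac r{1+r},\qquad y_j\le\bar y:=\frac{h}{1-\varepsilon},$$
with equalities when $\sigma$ is empty.

Start from the empty set, and add the index $j$ at rate
$$\lambda_j=w_jF_j/\bar y .$$
The rates are bounded. By Lemma 2.1 both barriers persist, so no index is added twice and the final set belongs to $\Sigma(T,\varepsilon)$.

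We claim that, whenever $\lambda_j>0$,
$$\lambda_j/x_j\le w_j,\qquad \lambda_j/y_j\le w_j|a'| . \tag{4}$$
The first inequality holds because $y_j\le\bar y$. For the second it suffices to show $\bar y|a'|\ge\bar x$. Note that
$$\log\frac{1+\varepsilon}{1+r}=\int_r^\varepsilon\frac{t}{1+t}\,\frac{dt}t\le(1-\kappa)\log\frac\varepsilon r .$$
Since $h\le\varepsilon$, we have $|a'|\ge(1-\varepsilon)h'$. Therefore
$$\bar y|a'|\ge hh'=\kappa r(\varepsilon/r)^{2(1-\kappa)}\ge\frac r{1+r},$$
which proves (4).

**The submartingale.** Fix $i$. Between jumps,
$$x_i'=\|W_+u_i\|^2,\qquad y_i'=|a'|\,\|W_-u_i\|^2 .$$
When $j$ is added, $x_i$ and $y_i$ decrease, respectively, by
$$\alpha_j=|u_j^*W_+u_i|^2/x_j,\qquad \beta_j=|u_j^*W_-u_i|^2/y_j .$$
By (4) and (1),
$$\sum_j\lambda_j\alpha_j\le x_i',\qquad\sum_j\lambda_j\beta_j\le y_i' . \tag{5}$$
For $x,y>0$ and $\alpha,\beta\ge0$ one has $(x-\alpha)_+(y-\beta)_+\ge xy-\alpha y-\beta x$. So at a state with $F_i>0$, the drift of $F_i$ is at least
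$$y_i\Big(x_i'-\sum_j\lambda_j\alpha_j\Big)+x_i\Big(y_i'-\sum_j\lambda_j\beta_j\Big)\ge0 .$$
At a state with $F_i=0$, neither the motion of the barriers nor a jump can decrease $F_i$. Since $F_i$ is bounded, we obtain
$$\mathbb EF_i(r)\ge F_i(r_0)=\bar x(r_0)\,\bar y(r_0).$$

**The marginals.** The index $i$ is added at most once, so
$$\mathbb P(i\in\sigma)=\mathbb E\int_{r_0}^\varepsilon\lambda_i\,dr\ \ge\ \frac{w_ir_0}{1+r_0}\int_{r_0}^\varepsilon\Big(\frac{r_0}r\Big)^\kappa dr=\frac{w_ir_0^2}{1+r_0}\int_0^{1/2}e^{(1-\kappa)t}\,dt .$$
Using $e^z\ge1+z$, we get
$$\mathbb P(i\in\sigma)\ge\frac{w_i\varepsilon^2}{2e}\cdot\frac{1+\frac{\varepsilon}{4(1+\varepsilon)}}{1+\varepsilon/\sqrt e}. \tag{6}$$
Write $\theta(\varepsilon)=\varepsilon^2/(4q)$, where $q=(1+\sqrt{1+\varepsilon})^2/4$. By concavity $q\ge1+0.45\,\varepsilon$, and so $q/(1+\varepsilon)\ge0.72$. Hence
$$q\Big(1+\frac{\varepsilon}{4(1+\varepsilon)}\Big)\ge1+0.63\,\varepsilon\ge1+\varepsilon/\sqrt e .$$
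The right side of (6) is thus at least $w_i\varepsilon^2/(2eq)=\frac2e\theta(\varepsilon)w_i$. □

*Proof of Proposition 1.6.* Take $T=((I+S)/2)^{1/2}$. Then $w_j=1/2$, and the Gram matrix of the $u_j$ is $I+S$. Run the same process with all rates multiplied by $2/(1+\varepsilon)$.

Suppose that $F_i>0$. The Gram matrix of $\sigma\cup\{i\}$ is then at least $(1-\varepsilon)I$, and each of the vectors $z=W_\pm u_i$ lies in the span of these columns. By (1),
$$\sum_{j\notin\sigma\cup\{i\}}w_j|\langle z,u_j\rangle|^2\le\|z\|^2-\frac{1-\varepsilon}2\|z\|^2=\frac{1+\varepsilon}2\|z\|^2 .$$
Indices in $\sigma$ have rate zero. So (5) holds for the new rates if the term $j=i$ is omitted. That term contributes at least $-\lambda_iF_i\ge-\varepsilon F_i$ to the drift. It follows that $\mathbb EF_i(r)\ge e^{-\varepsilon^2}F_i(r_0)$, and the computation of the marginals finishes the proof. □

## 3. Proof of Theorem 1.3

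The loss in Section 2 comes from comparing $x_j$ and $y_j$ with their largest possible values. We now move the barriers by operators, chosen so that the inverses become exact martingales. We then show that the distances to the barriers rarely drop when $\rho_i$ is small.

Put
$$s=\sqrt{1+\varepsilon}-1\in[\varepsilon/3,\varepsilon/2],\qquad\gamma=\delta/6,\qquad p_j=(1-\gamma)^4s^2w_j .$$
Below, $C$ denotes absolute constants and $K$ denotes constants depending only on $\gamma$. Their values may change from line to line.

### 3.1. The process

Time runs over $[0,1]$, and $\sigma$ is initially empty. For each sign $\tau$ we maintain a $\tau$-barrier $B$ and an auxiliary operator $D$, with
$$B(0)=(1+\tau s)I,\qquad D(0)=I .$$
Suppressing $\tau$ in the notation, define
$$V=(1+\tau s)(B-U_\sigma U_\sigma^*)^{-1},\qquad Y=VDV,$$
$$X_j=1+\frac\tau s(1-u_j^*Vu_j),\qquad n_j=u_j^*Yu_j .$$
Thus $X_j=(1+\tau s)x_j/s$, with $x_j$ as in Lemma 2.1. Initially $V=Y=I$ and $X_j=n_j=1$. Let $N_j$ be the sum of $s^2\|Yu_j\|^2$ over the two signs.

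An index $j$ *dies*, permanently, at the first time when $X_j\le1-\gamma$ or $n_j\ge1+\gamma$ for one of the signs. Let $M(t)=\Lambda e^{\Lambda t}$, where $\Lambda=\Lambda(\gamma)\ge1$ is chosen in Lemma 3.1. The index $j$ is added to $\sigma$ at rate
$$\lambda_j=p_j\,\mathbf 1_{\{j\text{ alive}\}}\Big(1-\frac{N_j}{M(t)}\Big)_+ .$$
For living $j$, put $A_j=\tau u_ju_j^*/(sX_j)$. The operators $B$ and $D$ are continuous in time and satisfy
$$B'=(1+\tau s)\sum_j\lambda_jA_j,\qquad D'=-\sum_j\lambda_jA_jYA_j=-\sum_j\frac{\lambda_jn_j}{s^2X_j^2}u_ju_j^* ,$$
where the sums run over living indices.

By (1), we have $0\le\tau B'\le(1+\tau s)sI$ and $-D'\le(1-\gamma)^2(1+\gamma)I\le(1-\gamma)I$. Hence throughout $[0,1]$,
$$B_+\le(1+s)^2I=(1+\varepsilon)I,\qquad B_-\ge(1-s)^2I\ge(1-\varepsilon)I,\qquad D\ge\gamma I .$$
Lemma 2.1 shows that both barriers persist, so $\sigma\in\Sigma(T,\varepsilon)$ at all times. It also gives
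$$X_j\le\frac{2+\tau s}{1+\tau s}\le3 . \tag{7}$$

The process is well defined. There are finitely many additions and deaths, and between them the differential equations have locally Lipschitz right sides. Between additions the positive matrix $\tau(I-U_\sigma^*B^{-1}U_\sigma)$ increases, and at an addition the new Schur complement is bounded below. So all quantities have deterministic bounds depending on the finite data. In particular, the local martingales below are martingales.

To obtain the coupling, give each $j$ an independent Poisson clock of rate $-\log(1-s^2w_j)\ge p_j$, and realize the additions by thinning these clocks. Let $\xi$ be the set of indices whose clock rings during $[0,1]$. Then $\xi$ has the required law and $\sigma\subset\xi$.

Write $\Delta_m$ for the change caused by adding a living index $m$. By Lemma 2.1,
$$\Delta_mV=VA_mV,\qquad\Delta_mY=VA_mY+YA_mV+VA_mYA_mV .$$
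Between jumps, the equations for $B$ and $D$ give $V'=-\sum_m\lambda_m\Delta_mV$ and $Y'=-\sum_m\lambda_m\Delta_mY$. Thus *$V$ and $Y$ are martingales*, whose increments are the compensated sums of their jumps. In particular, $\mathbb En_i(t)=1$.

Introduce the Hermitian kernels
$$k_{ij}=u_i^*Vu_j/s,\qquad \ell_{ij}=u_i^*Yu_j .$$
The jump formulas become
$$\Delta_mk_{ij}=\frac{\tau k_{im}k_{mj}}{X_m},\qquad\Delta_mX_i=-\frac{|k_{im}|^2}{X_m}, \tag{8}$$
$$s\,\Delta_m(Yu_i)=\frac{\tau\ell_{mi}}{X_m}Vu_m+\frac{\tau k_{mi}}{X_m}\,sYu_m+\frac{n_mk_{mi}}{X_m^2}Vu_m, \tag{9}$$
$$\Delta_mn_i=\frac{2\tau\operatorname{Re}(k_{im}\ell_{mi})}{X_m}+\frac{n_m|k_{im}|^2}{X_m^2}. \tag{10}$$
Finally, (1) and $D\ge\gamma I$ imply that, for every $i$,
$$\sum_jp_j|k_{ij}|^2\le\|Vu_i\|^2\le n_i/\gamma,\qquad\sum_jp_j|\ell_{ij}|^2\le N_i . \tag{11}$$
For living $i$, the first bound is at most $2/\gamma$.

### 3.2. Three estimates

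We first show that the cutoff in the rates costs little.

**Lemma 3.1.** *One can choose $\Lambda$, depending only on $\gamma$, so that $\mathbb EN_i(t)\le\gamma M(t)$ for all $i$ and $t$.*

*Proof.* If $\lambda_m>0$, then $m$ is alive and $N_m\le M(t)$. By (9) and (11),
$$\sum_m\lambda_ms^2\|\Delta_m(Yu_i)\|^2\le K\sum_mp_m\big(|\ell_{mi}|^2+M(t)|k_{mi}|^2\big)\le K\big(N_i+M(t)n_i\big).$$
Since $Yu_i$ is a martingale and $\mathbb En_i=1$, summing over the signs gives
$$\frac d{dt}\mathbb EN_i\le K_0\big(\mathbb EN_i+M(t)\big),$$
where $K_0$ depends on $\gamma$ but not on $\Lambda$. Also $N_i(0)=2s^2\le1$. For $\Lambda\ge2K_0$, Gronwall's inequality yields
$$\mathbb EN_i(t)\le e^{K_0t}+\frac{K_0M(t)}{\Lambda-K_0}\le\frac{1+2K_0}{\Lambda}M(t).$$
Take $\Lambda=(1+2K_0)/\gamma$. □

From now on $\Lambda$ is fixed, so $\mathbb EN_i(t)\le K$.

Next we show that the smallness of $\rho_i$ persists in time. Let $\psi(z)=|z|^4/(1+|z|^4)$ and, for a fixed sign, put
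$$Q_i=\mathbf 1_{\{i\text{ alive}\}}\sum_{j\text{ alive}}p_j\,\psi(k_{ij}).$$

**Lemma 3.2.** *For all $t\in[0,1]$ we have $\mathbb EQ_i(t)\le K\rho_i(\varepsilon)$.*

*Proof.* Put $f(z)=\min(1,|z|)$, and regard $\psi$ as a function of real variables. Then $f^4/2\le\psi\le f^4$, $|\nabla\psi|\le Cf^3$ and $\|\nabla^2\psi\|\le Cf^2$. By Taylor's formula,
$$\psi(z+v)-\psi(z)-\nabla\psi(z)\cdot v\le C\big(f(z)^2|v|^2+|v|^4\big). \tag{12}$$

Suppose that $i$ is alive, and write $f_j=f(k_{ij})$. All sums in this proof run over living indices, so $\sum_jp_jf_j^4\le2Q_i$. Deaths between jumps only decrease $Q_i$. Hence the drift of $Q_i$ is at most $\sum_{m,j}\lambda_mp_jR_{mj}$, where
$$R_{mj}=\psi(k_{ij}+v)\,\mathbf 1_{\{i,j\text{ survive the addition of }m\}}-\psi(k_{ij})-\nabla\psi(k_{ij})\cdot v$$
and $v=\Delta_mk_{ij}$. By (8), $|v|\le2|k_{im}||k_{mj}|$. By (7) and (8), adding $m$ kills every index $j$ with $|k_{mj}|>3$. We distinguish three cases.

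If $|k_{im}|\le3$ and $|k_{mj}|\le3$, then (12) gives
$$R_{mj}\le C\big(f_j^2f_m^2|k_{mj}|^2+f_m^4|k_{mj}|^4\big)\le C(f_j^4+f_m^4)|k_{mj}|^2 .$$

If $|k_{im}|\le3$ and $|k_{mj}|>3$, then $j$ is killed, so
$$R_{mj}\le Cf_j^3f_m|k_{mj}|\le C(f_j^4+f_m^4)|k_{mj}|^2 .$$
By (11) and $\lambda_m\le p_m$, these two cases together contribute at most $KQ_i$.

If $|k_{im}|>3$, then $i$ is killed and $f_m=1$. So $R_{mj}\le Cf_m^2|k_{im}|\cdot f_j^2|k_{mj}|$. By the Cauchy–Schwarz inequality and (11),
$$\sum_jp_jf_j^2|k_{mj}|\le K\sqrt{Q_i},\qquad\sum_mp_mf_m^2|k_{im}|\le K\sqrt{Q_i}.$$
This case also contributes at most $KQ_i$.

Gronwall's inequality now gives $\mathbb EQ_i(t)\le e^{K}Q_i(0)$. Since $k_{ij}(0)=u_i^*u_j/s$ and $\varepsilon/3\le s\le\varepsilon/2$, we have $Q_i(0)\le C\rho_i(\varepsilon)$. □

**Lemma 3.3.** *If $\rho_i=\rho_i(\varepsilon)\le1$, then $i$ dies during $[0,1]$ with probability at most $K\sqrt{\rho_i}$.*

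*Proof.* Stop all processes at the time $\zeta$, the minimum of $1$ and the death time of $i$. Fix a sign. Call the addition of $m$ *large* if $|k_{im}|>3$ just before it, and *small* otherwise. Let
$$Z=\int_0^\zeta\sum_{m:\,|k_{im}|>3}\lambda_m\,dt .$$
Then $Z\le2\int_0^1Q_i\,dt$, so $\mathbb EZ\le K\rho_i$. The probability that a large addition occurs by time $\zeta$ is at most $\mathbb EZ$.

Let $H_1$ and $H_2$ be the compensated sums of the small jumps of $X_i$ and $n_i$, respectively. Since $Y\ge0$, living indices satisfy $|\ell_{im}|\le\sqrt{n_in_m}\le2$. So for a small addition, (8) and (10) give
$$|\Delta_mX_i|^2+|\Delta_mn_i|^2\le C\big(f_m^4+f_m^2|\ell_{im}|\big).$$
By the Cauchy–Schwarz inequality, (11) and the two preceding lemmas,
$$\mathbb EH_1(\zeta)^2+\mathbb EH_2(\zeta)^2\le C\int_0^1\mathbb E\big(Q_i+\sqrt{Q_iN_i}\big)\,dt\le K\sqrt{\rho_i}.$$

The compensators of the large jumps need only one-sided bounds. We have $\Delta_mX_i\le0$. We also have $\Delta_mn_i\ge-2$, because $n_i\le2$ before the jump and $n_i\ge0$ after it. Thus, if no large addition occurs, then for $t\le\zeta$,
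$$X_i(t)\ge1+H_1(t),\qquad n_i(t)\le1+H_2(t)+2Z .$$
By the inequalities of Doob and Markov, the following holds for both signs outside an event of probability at most $K\sqrt{\rho_i}$: there is no large addition, $Z<\gamma/4$, and $|H_1|,|H_2|<\gamma/2$ on $[0,\zeta]$. In that case $X_i(\zeta)>1-\gamma$ and $n_i(\zeta)<1+\gamma$ for both signs, so $i$ does not die at time $\zeta$. □

*Proof of Theorem 1.3.* Choose $\eta\le1$ so that $K\sqrt\eta\le\gamma$ in Lemma 3.3. If $\rho_i(\varepsilon)\le\eta$, then
$$\mathbb P(i\in\sigma)=\int_0^1\mathbb E\lambda_i\,dt\ge p_i\int_0^1\Big(\mathbb P(i\text{ is alive at }t)-\frac{\mathbb EN_i(t)}{M(t)}\Big)dt\ge(1-2\gamma)p_i .$$
The right side is at least $(1-6\gamma)s^2w_i=(1-\delta)\theta(\varepsilon)w_i$. □

## 4. Proof of Proposition 1.4

We use standard facts on Gaussian matrices, which can be found in [6]. Fix an integer $L$ with
$$1/L<\eta/2,\qquad(1+\delta)\frac{L}{(1+\sqrt L)^2}>1+\delta/2 .$$
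Let $\Gamma$ be a $d\times Ld$ matrix with independent $N(0,1/d)$ entries. Put $T=\Gamma/\|\Gamma\|$, padded with zero rows to make it square. Below, "with high probability" refers to $d\to\infty$.

In probability, $\|\Gamma\|\to1+\sqrt L$, the column norms of $\Gamma$ tend uniformly to $1$, and the inner products of distinct columns tend uniformly to $0$. So with high probability, (3) gives $\rho_i(\varepsilon)\le\eta$ for all $i$ and all $\varepsilon\in[\varepsilon_0,1)$, and
$$(1+\delta/2)\,d\le(1+\delta)\sum_iw_i . \tag{13}$$

Cover $[\varepsilon_0,1]$ by finitely many subintervals $[\varepsilon',\varepsilon'']$ satisfying $\theta(\varepsilon'')<t:=(1+\delta/2)\theta(\varepsilon')$. Fix one of them, and choose
$$\sqrt{1+\varepsilon''}<v<v'<1+\sqrt t .$$
Let $\sigma$ be a fixed set of $\lceil td\rceil$ columns, and let $\Gamma_\sigma$ be the corresponding submatrix. By the Marchenko–Pastur theorem, the empirical law of its singular values converges to a law whose support has right endpoint $1+\sqrt t$. Hence there is $c>0$ such that, with high probability, at least $m=\lceil cd\rceil$ singular values exceed $v'$.

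Let $\Phi$ be the quadratic mean of the $m$ largest singular values of $\Gamma_\sigma$. For large $d$ its median is at least $v'$, and it is $m^{-1/2}$-Lipschitz in the Hilbert–Schmidt norm. Gaussian concentration gives
$$\mathbb P(\|\Gamma_\sigma\|\le v)\le\mathbb P(\Phi\le v)\le\exp\big(-md(v'-v)^2/2\big).$$
There are at most $2^{Ld}$ sets $\sigma$, while the exponent has order $d^2$. So with high probability, every set of $\lceil td\rceil$ columns satisfies $\|\Gamma_\sigma\|>v$, and hence $\|U_\sigma\|^2>1+\varepsilon''$.

For $\varepsilon\in[\varepsilon',\varepsilon'']$, every $\sigma\in\Sigma(T,\varepsilon)$ therefore has $|\sigma|<td\le(1+\delta/2)\theta(\varepsilon)d$. Together with (13), this proves the proposition. □

**Remark 4.1.** Moving barriers come from Batson, Spielman and Srivastava [1]. They were applied to restricted invertibility in [12] and, with two barriers, in [15]. Random barrier steps were used for sparsification by Lee and Sun [8]. Cohen, Musco and Pachocki [5] used operator barriers and followed the expectation of a single quadratic form of the inverse. Moving a spectral parameter so that a resolvent becomes a martingale is the method of random characteristics; see [11]. When positive, our $F_j$ is the factor by which $\det(I-U_\sigma^*U_\sigma/b)\det(U_\sigma^*U_\sigma/a-I)$ changes on adding $j$. Determinant weights were recently used for graph signings in [7, 2]. The new steps here are the submartingale property of $F_j$ and the dimension-free estimates of Section 3.2 for the pair $V,Y$.

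**Remark 4.2.** We have not determined the best constant valid for all operators at one prescribed $\varepsilon$. By Theorem 1.2 and Proposition 1.4, it lies between $\frac2e\theta(\varepsilon)$ and $\theta(\varepsilon)$. By Theorem 1.3, any obstruction to the upper value must involve indices for which $\rho_i(\varepsilon)$ is bounded away from zero.
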